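\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sm}{s_{\rm m}}
\newcommand{\im}{\mathop{\rm Im}}

\title{Global uniqueness of $\pi\pi$ scattering amplitudes constrained by Roy's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coupled nonlinear Roy equations are studied without parameterization or linearization. For given input and a given $P$ wave, we prove that they admit at most one pair of $S$ waves with a rising isoscalar phase below $180^\circ$ and a negative isotensor phase above $-90^\circ$. An ``up'' and a ``down'' solution therefore cannot coexist. We also treat all three waves as unknown, for matching points between 790 MeV and 1 GeV. In an explicit class of phase shifts, a solution is then fixed by the energies at which the isoscalar phase passes multiples of $90^\circ$. For matching at 800 MeV it is unique.
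\end{abstract}

\section{Introduction}

Pion production data allow an ``up'' and a ``down'' branch of the scalar-isoscalar $\pi\pi$ phase shift between 800 and 970 MeV. Following Pennington and Protopopescu \cite{PP}, Kami\'nski, Le\'sniak and Loiseau \cite{KLL} tested both branches against Roy's equations \cite{Roy}. Within their Pad\'e representation only the ``down-flat'' one could be fitted. Later analyses are much more precise \cite{ACGL,GKPY,Mou,CCL,Col} or more flexible \cite{NN}. A numerical search, however, cannot exclude a second solution far from the one it finds.

The mathematical results are also incomplete. The one-channel problem is well understood \cite{PW,AW,GW}. For the coupled equations, Pool proved existence at low matching points and small driving terms \cite{Pool}. Epele and Wanders \cite{EW,W} counted the solutions \emph{infinitesimally close} to a given one, taking the associated regular integral equations to be non-degenerate. Wanders also showed that at most one solution is regular at the matching point \cite{W}. This does not restrict the solutions with a cusp, which are the ones produced by a generic input. In practice global uniqueness is assumed (see section 6 of \cite{ACGL}).

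Here we prove two global uniqueness theorems. Both keep the full left-hand cuts and allow inelasticity. Theorem 1 treats the two $S$ waves for a given $P$ wave, at any matching point and with no smallness assumption. It turns into a theorem the old observation that the $P$ wave largely fixes the $S$ waves \cite{LMN}. Theorem 2 treats all three waves. The use of Omn\`es functions comes from \cite{PW,EW,GW}. The new ingredient is a maximum principle for the crossed-channel terms.

\section{Analysis of the $S$ waves}

We set $m_\pi=1$, $q=s-4$ and $\sigma=\sqrt{q/s}$. The S0, P1 and S2 waves are
$f_I=(\eta_Ie^{2i\delta_I}-1)/(2i\sigma)$, with $I=0,1,2$. Roy's equations are imposed on $[4,\sm]$, where $\sm$ is the matching point. Their \emph{input} consists of the $S$-wave scattering lengths $a_0$ and $a_2$, the inelasticities $\eta_I>0$, the phases at $\sm$, the absorptive parts above $\sm$ and the driving terms. We require $\delta_I(4)=0$ and H\"older continuity on $[4,\sm]$ of $\delta_I$ and of $(f_I-a_I-i\sigma a_I^2)/q$, with $a_1=0$. The last condition is the usual threshold behaviour.

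Let $f_I$ and $f_I'$ have the same $a_I$ and $\eta_I$. Unitarity gives, exactly,
\begin{equation}
h_I\equiv\frac{f_I'-f_I}{q}=\frac{\eta_I\sin(\delta_I'-\delta_I)}{\sigma q}\,e^{i\varphi_I},
\qquad \varphi_I=\delta_I+\delta_I' .
\label{diff}
\end{equation}
For $\tau\ge0$ define
\begin{equation}
V_I(z)=\frac z\pi\int_4^{\sm}\frac{\im h_I(x)\,dx}{x(x-z)},\qquad
F_I(\tau)=\frac{4+\tau}{\pi}\int_4^{\sm}\frac{\im h_I(x)\,dx}{x(x+\tau)} .
\end{equation}
Put $W_{0,2}(z)=(z-4)V_{0,2}(z)$ and $W_1=V_1$. The $S$- and $P$-wave terms of Roy's equations are the projections of a crossing symmetric amplitude \cite{ACGL}. For two solutions with the same input, the differences of its isospin components, divided by $32\pi$, are
\begin{align*}
I=0:&\quad W_0(s)+\big[\tfrac13W_0(t)+3(s-u)W_1(t)+\tfrac53W_2(t)+(t\leftrightarrow u)\big],\\
I=1:&\quad 3(t-u)W_1(s)+\big[\tfrac13W_0(t)+\tfrac32(s-u)W_1(t)-\tfrac56W_2(t)-(t\leftrightarrow u)\big],\\
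I=2:&\quad W_2(s)+\big[\tfrac13W_0(t)-\tfrac32(s-u)W_1(t)+\tfrac16W_2(t)+(t\leftrightarrow u)\big].
\end{align*}
Projecting with $t=-qy$ and $\cos\theta=1-2y$ gives
\begin{equation}
h_I(s)=V_I(s+i0)+g_I(s),
\label{roy}
\end{equation}
with the real functions
\begin{align}
g_0&=\tfrac23AF_0+\tfrac{10}3AF_2-6BF_1,\label{g0}\\
g_2&=\tfrac23AF_0+\tfrac13AF_2+3BF_1,\label{g2}\\
g_1&=\tilde A\big(-\tfrac23F_0+\tfrac53F_2\big)+3\tilde BF_1 .\label{g1}
\end{align}
Here
\[
AF(s)=\int_0^1yF(qy)\,dy,\qquad BF(s)=\int_0^1b\,F(qy)\,dy,\qquad
b=\frac{y(4+2q-qy)}{4+qy},
\]
and $\tilde A$, $\tilde B$ contain an extra factor $2y-1$ under the integral. At fixed $\varphi_I$, equations (\ref{diff})--(\ref{g1}) are linear in $h_I$, however large the difference of the two solutions may be.

We call $\varphi$ \emph{rising} if $\varphi(\sm)\notin\pi\mathbb Z$ and there are points
$4=x_0<x_1<\dots<x_{n+1}=\sm$ with $k\pi\le\varphi\le(k+1)\pi$ on $[x_k,x_{k+1}]$. The \emph{crossing points} are $x_1,\dots,x_n$. Every nondecreasing phase with $\varphi(\sm)\notin\pi\mathbb Z$ is rising. We call $\varphi$ \emph{repulsive} if $-\pi<\varphi\le0$ and $\varphi(\sm)<0$. Let $\psi=\varphi-k\pi$ on $[x_k,x_{k+1}]$ in the first case and $\psi=\varphi$ in the second, and set
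\[
\Omega(z)=\exp\Big[\frac z\pi\int_4^{\sm}\frac{\psi(x)\,dx}{x(x-z)}\Big],\qquad \omega(\tau)=\Omega(-\tau).
\]

\begin{lemma}
Let $h$, $g$, $\varphi$ be H\"older continuous and obey (\ref{roy}), with $g$ and $he^{-i\varphi}$ real.

(a) If $\varphi$ is rising, there is a positive measure $\mu$ on $[4,\sm]$ such that
\begin{equation}
\frac1{\Omega(z)}=1-z\int\frac{d\mu}{x-z},\qquad F=Tg+\sum_{k=1}^np_k\Phi_k,
\label{rep}
\end{equation}
\[
Tg(\tau)=(4+\tau)\,\omega(\tau)\int\frac{g\,d\mu}{x+\tau},\qquad
\Phi_k(\tau)=\frac{(4+\tau)\,\omega(\tau)}{x_k+\tau}.
\]
The $p_k$ are real, and $p_k=0$ if $h(x_k)=0$. The function $\vartheta=T1$ is concave and nondecreasing, $\vartheta/(4+\tau)$ is nonincreasing, and $\vartheta\le1-\Omega(\infty)\le1-4/\sm$.

(b) If $\varphi$ is repulsive, there is a probability measure $\nu$ on $[4,\sm]$, with mean
$\bar x=\sm\exp[-\pi^{-1}\!\int_4^{\sm}|\varphi|\,dx/x]$, such that
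\begin{equation}
\int g\,d\nu=0,\qquad
F(\tau)=\int\frac{(x-4)\,g}{x+\tau}\,d\nu\bigg/\!\int\frac{x\,d\nu}{x+\tau}.
\label{rep2}
\end{equation}
Moreover, if $g\ge-L$ with $L\ge0$, then $F\le L(\sm-\bar x)/\bar x$.
\end{lemma}

\begin{proof}
(a) Since $0\le\psi\le\pi$, both $\Omega$ and $-1/\Omega$ map the upper half-plane into itself. They are real and regular off $[4,\sm]$, including at infinity. The Herglotz representation gives the first formula in (\ref{rep}). It also gives
$\Omega(z)=1+z\int d\mu'/(x-z)$, with $\mu'\ge0$ of mass $1-\Omega(\infty)$. Hence
\[
\vartheta=\frac{(4+\tau)(1-\omega)}{\tau}=\int\frac{4+\tau}{x+\tau}\,d\mu' .
\]
This and $\Omega(\infty)=\exp[-\pi^{-1}\!\int\psi\,dx/x]\ge4/\sm$ prove the statements on $\vartheta$.

On the cut $h/\Omega$ is real, so $\im(V/\Omega)=-g\im(1/\Omega)$. Therefore
\[
\frac{V(z)}{z\,\Omega(z)}-\int\frac{g\,d\mu}{x-z}
\]
continues analytically across the cut, except possibly at $x_0,\dots,x_{n+1}$, and it vanishes at infinity. As $V$ is bounded, this function is $O(1/|\im z|)$ near those points and has at most simple poles there. Approaching $x_k$ vertically, one finds the coefficient of $1/(x_k-z)$ to be $p_k=-\mu(\{x_k\})\,h(x_k)$. There is no atom at the end points: $\Omega(4)\ne0$, and $|\Omega|$ behaves like $|z-\sm|^{\psi(\sm)/\pi}$ with exponent below 1. So the function equals $\sum_{k=1}^np_k/(x_k-z)$. Setting $z=-\tau$ gives (\ref{rep}).

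(b) The function $\Lambda(z)=\sm/[(\sm-z)\Omega(z)]$ has boundary argument $|\varphi|$ on $[4,\sm]$, $\pi$ to the right of it and $0$ to the left. Thus $\Lambda(z)=\int x\,d\nu/(x-z)$ with $\nu\ge0$. The values at $0$ and $\infty$ give the mass and mean of $\nu$. There is no atom at $\sm$ because $\varphi(\sm)<0$. Since $\Lambda h$ is real on the cut, the argument of (a) yields
\[
\frac{\Lambda(z)V(z)}{z}=-\int\frac{g\,d\nu}{x-z}.
\]
The left side is $O(z^{-2})$, so $\int g\,d\nu=0$. At $z=-\tau$ we get
$F\Lambda(-\tau)=-\int g\,\frac{4+\tau}{x+\tau}\,d\nu$, and any constant may be subtracted from the fraction. Subtracting 1 gives (\ref{rep2}). Subtracting $(4+\tau)/(\sm+\tau)$ gives
\[
F=-\int g\,(\sm-x)\frac{4+\tau}{x+\tau}\,d\nu\bigg/\!\int x\,\frac{\sm+\tau}{x+\tau}\,d\nu ,
\]
which implies the last bound.
\end{proof}

To cover approximate solutions as well, write (\ref{g0}) and (\ref{g2}) as
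\[
g_0=\tfrac23AF_0+\tfrac{10}3AF_2+e_0,\qquad g_2=\tfrac23AF_0+\tfrac13AF_2+e_2 .
\]
The functions $qe_I$ collect the differences of the $P$-wave terms, of the high-energy and driving terms, and of any residuals left in Roy's equations. Let $\varepsilon$ bound the moduli and the Lipschitz constants of $e_0$ and $e_2$.

\begin{theorem}
Let $\sm>4$ be arbitrary, $\varphi_0$ rising and $\varphi_2$ repulsive. Suppose that $\delta_0'=\delta_0$ at all crossing points of $\varphi_0$, except possibly one, $x_j$. (This is no condition if $\varphi_0<2\pi$.)

(a) If both pairs of $S$ waves solve the S0 and S2 equations with the same input and the same $P$ wave, they are identical.

(b) In general there is a constant $C$, depending only on $\sm$, such that $|F_0|,|F_2|\le C\varepsilon$ on $[0,\sm-4]$ and
\begin{equation}
\eta_0\,|\sin(\delta_0'-\delta_0)|\le C\varepsilon\,|\Omega_0(s)|\big(1+|s-x_j|^{-1}\big).
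\label{stab}
\end{equation}
The last term is omitted if there is no crossing point. It is harmless otherwise, since $\Omega_0$ has a simple zero at $x_j$.
\end{theorem}

\begin{proof}
By Lemma 1, $F_0=T_0g_0+p\,\Phi_j$, with $p=0$ if there is no crossing point. Interchanging the two solutions changes the sign of $p$ but not the $\varphi_I$, so we may assume $p\ge0$. The maps $g_0\mapsto T_0g_0$ and $g_2\mapsto F_2$, the latter given by (\ref{rep2}), are positive. Both have norm at most $\lambda=1-4/\sm$.

Let $X$ and $Z$ be the maxima on $[0,\sm-4]$ of the negative parts of $T_0g_0$ and $F_2$. Since $F_0\ge-X$ and $A1=\frac12$,
\[
X\le\lambda\big(\tfrac13X+\tfrac53Z+\varepsilon\big),\qquad
Z\le\lambda\big(\tfrac13X+\tfrac16Z+\varepsilon\big).
\]
Adding twice the second inequality to the first, which is the $\pi^0\pi^0$ combination, gives
\begin{equation}
X+2Z\le\lambda\,(X+2Z+3\varepsilon).
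\label{max}
\end{equation}
As $\lambda<1$, we have $X+2Z\le C\varepsilon$.

Next, $16/\sm^2\le\Phi_j\le1$. The constraint in (\ref{rep2}) gives
\[
0=\int g_2\,d\nu\ \ge\ \frac{16\,p}{3\sm^2}-\frac X3-\frac Z6-\varepsilon ,
\]
so $p\le C\varepsilon$. Now repeat (\ref{max}) with the maxima of $|F_0|$ and $|F_2|$. This adds $p$ to its right side and gives $|F_0|,|F_2|\le C\varepsilon$. If $\varepsilon=0$, then $F_I$, and hence $V_I$, $g_I$ and $h_I$, vanish for $I=0,2$. This proves (a).

For (\ref{stab}), the proof of Lemma 1 gives
\[
\frac{h_0(s)}{\Omega_0(s+i0)}=g_0(s)+s\int\frac{g_0(x)-g_0(s)}{x-s}\,d\mu+\frac{p\,s}{x_j-s}.
\]
From $AF=q^{-2}\int_0^q\tau F\,d\tau$ one has $|AF(x)-AF(s)|\le2\max|F|\,|x-s|/(x-4)$. Also $\int d\mu/(x-4)=[1-1/\Omega_0(4)]/4\le1/4$. The first two terms are therefore bounded by $C\varepsilon$, and (\ref{diff}) gives (\ref{stab}).
\end{proof}

In the setting of \cite{KLL}, $\sqrt{\sm}=970$ MeV and the S0 phases lie below $180^\circ$. An ``up'' and a ``down'' curve give a single crossing point. By (a), at most one of them solves Roy's equations for a given input and $P$ wave, whatever its functional form. By (b), their separation is bounded linearly by the mismatch $\varepsilon$.

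\section{Solution with all three waves free}

We now let the $P$ wave vary and take $32<\sm\le52$, that is $790\ {\rm MeV}<\sqrt{\sm}\le1006$ MeV. We call a set of phase shifts \emph{admissible} if:
\begin{itemize}
\item $\delta_0$ and $\delta_1$ are nondecreasing, and neither is a multiple of $90^\circ$ at $\sm$;
\item $\delta_1\le160^\circ$, and $\delta_1$ passes $90^\circ$ at some $s\in[30,32]$ (764--790 MeV);
\item $-90^\circ<\delta_2\le0$ and $\delta_2(\sm)<0$;
\item with the phases in radians,
\end{itemize}
\begin{equation}
\frac{64}\pi\int_4^{23}\!\frac{\delta_0\,dx}{x(x+32)}\le\frac12,\quad
\frac2\pi\int_4^{30}\!\frac{\delta_1\,dx}{x(x-4)}\le\frac1{50},\quad
\frac2\pi\int_4^{\sm}\!\frac{|\delta_2|\,dx}{x}\le\frac13 .
\label{adm}
\end{equation}
The first bound holds, for example, if $\delta_0\le4.5^\circ(s-3)$ below $s=23$ (670 MeV). Above that energy $\delta_0$ need only be monotonic, so both ``up'' and ``down'' shapes are allowed. For orientation, a rough hand integration of the standard phase shifts \cite{ACGL,GKPY} gives about $0.41$, $0.018$ and $0.30$ for the three integrals at $\sm=52$. These estimates are not used in the proof.

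\begin{theorem}
Two admissible solutions of the three coupled Roy equations with the same input are identical if their S0 phases pass each multiple of $90^\circ$ at the same energy. In particular, if $\delta_0(\sm)<90^\circ$ there is at most one admissible solution.
\end{theorem}

We need two lemmas. From now on $0\le\tau\le48$. Let $\mathcal K$ be the cone of positive nondecreasing functions $H(\tau)$ for which $H/(4+\tau)$ is nonincreasing, and put $\ell(s)=(s-1)/(\sm-1)$.

\begin{lemma}
For $4\le s\le\sm$ one has $B1\le1.21$ and $\int_0^1|2y-1|\,b\,dy\le\frac34$. If $H\in\mathcal K$ and $BH(\sm)=1$, then $\ell\le BH\le1$ and $0\le\tilde BH\le\frac13$.
\end{lemma}

\begin{proof}
With $a=q/s$ we have $b=y+2\sum_{k\ge1}a^ky(1-y)^k$. So $b$ increases with $q$ and $b\le2-y$. This gives the bound $\frac34$ and shows that $BH$ increases with $s$. Furthermore
\[
\tilde B1=\frac16+2\sum_{k\ge1}\frac{(1-k)\,a^k}{(k+1)(k+2)(k+3)}
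\]
decreases with $q$. At $q=48$, with $j=(12-\ln13)/576=0.016380\ldots$, one finds $B1=104j-\frac12<1.21$ and $\tilde B1=2-\frac{364}3j>0$. Since $H$ is nondecreasing, $\tilde BH\ge H(q/2)\,\tilde B1\ge0$.

The ratio $BH/[\frac23(s-1)]$ is the mean of $H/(4+\tau)$ with weight $\tau(4+2q-\tau)$ on $[0,q]$. Increasing $q$ multiplies this weight by an increasing function of $\tau$ and extends its support to the right. So the ratio does not increase, and $BH\ge\ell$. The mean of $2y-1$ with the same weight is $s/[4(s-1)]\le\frac13$. Chebyshev's inequality for oppositely monotonic functions then gives $\tilde BH\le\frac13BH$.
\end{proof}

For two admissible solutions, $\varphi_0$ and $\varphi_1$ are rising and $\varphi_2$ is repulsive. The phase $\varphi_1$ has one crossing point $x_\rho\in[30,32]$. We write $\Phi$ for the corresponding function in (\ref{rep}).

\begin{lemma}
For two admissible solutions:

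(a) $A\vartheta_0\le\frac13$ and $\vartheta_0\le\frac34$.

(b) $\int\ell\,d\nu\ge0.7$ and $(\sm-\bar x)/\bar x\le0.4$.

(c) $\vartheta_1\le\frac35$, and both $\vartheta_1$ and $\Phi$ belong to $\mathcal K$.

(d) If $r=T_1g+p\,\Phi$ and $r(24)=0$, then $|r|\le\frac1{24}\max|g|$.
\end{lemma}

\begin{proof}
(a) Use $\psi_0\le\varphi_0$ below $x=23$ and $\psi_0\le\pi$ above. Then
\[
-\ln\omega_0(32)\le\tfrac12+\ln\tfrac{52\cdot55}{84\cdot23}<0.893<\ln\tfrac{27}{11}.
\]
With $J(\tau)=\int d\mu_0/(x+\tau)$ we have $1/\omega_0=1+\tau J$ and $\vartheta_0=(4+\tau)J/(1+\tau J)$. Hence $J(32)\le\frac1{22}$ and $\vartheta_0(32)\le\frac23$. By concavity, $A\vartheta_0\le\frac12\vartheta_0(2q/3)\le\frac13$. Since $x\le52$, $J(48)\le\frac{84}{100}J(32)$, which gives $\vartheta_0(48)<0.71$.

(b) Both bounds follow from $\bar x\ge e^{-1/3}\sm>\frac57\sm$ and $\sm>32$.

(c) Split the integral at $x=30$ and $x=32$. Using $\psi_1\le\pi$ between these points and $\psi_1\le\frac79\pi$ above them,
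\[
\ln\Omega_1(4)\le0.08+\ln\tfrac{105}{104}+\tfrac79\ln\tfrac{96}{91}<0.132<\ln\tfrac87 .
\]
By (\ref{rep}) this means
\begin{equation}
\int\frac{d\mu_1}{x-4}\le\frac1{32}.
\label{mu1}
\end{equation}
So $\mu_1$ has mass at most $\frac32$, whence $\Omega_1(\infty)\ge\frac25$ and $\vartheta_1\le\frac35$. Lemma 1 gives $\vartheta_1\in\mathcal K$. Clearly $\Phi/(4+\tau)$ decreases. That $\Phi$ increases follows from
\begin{align*}
-\frac{d\ln\omega_1}{d\tau}&=\omega_1\!\int\frac{x\,d\mu_1}{(x+\tau)^2}
\le\frac{52\,\vartheta_1}{(52+\tau)(4+\tau)}\\
&\le\frac{26}{(4+\tau)(30+\tau)}\le\frac d{d\tau}\ln\frac{4+\tau}{x_\rho+\tau}.
\end{align*}

(d) Eliminating $p$ gives
\[
r(\tau)=\frac{(4+\tau)(\tau-24)}{x_\rho+\tau}\,\omega_1(\tau)\int\frac{(x-x_\rho)\,g\,d\mu_1}{(x+\tau)(x+24)} .
\]
By (\ref{mu1}), $1/\omega_1\ge\int\big[\frac{32}{x-4}+\frac\tau{x+\tau}\big]d\mu_1$. Comparing the two integrands, it suffices to show that
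\[
\Xi=\frac{(4+\tau)\,|\tau-24|\,(x-4)\,|x-x_\rho|}{(x_\rho+\tau)(x+24)\,[32x+\tau(x+28)]}\le\frac1{24}.
\]
For $x\ge x_\rho$, $\Xi$ is largest at $x=52$ and $x_\rho=30$, where
\[
\Xi=\frac{33}{190}\cdot\frac{(4+\tau)\,|\tau-24|}{(30+\tau)(20.8+\tau)} .
\]
For $\tau\le24$ the second factor is below $\frac15$, because $1.2\tau^2-9.84\tau+28.8>0$. For $\tau\ge24$ it increases to a value below $0.233$. So $\Xi<0.041$.

For $x\le x_\rho$, $\Xi$ is largest at $x_\rho=32$. With $\alpha=(4+\tau)/28$ and $\zeta=(x-4)/28$,
\[
\Xi\le\frac{|1-\alpha|}{1+\alpha}\cdot\frac{1-\zeta}{1+\zeta}\cdot\frac1{1+1/\alpha+1/\zeta}.
\]
If $\alpha\ge1$, this is at most $\frac3{10}\,\zeta(1-\zeta)/(1+\zeta)^2\le\frac3{80}$. If $\alpha\le1$, put $\gamma=\sqrt{\alpha\zeta}$. The inequality of the means gives $\Xi\le\gamma(1-\gamma)^2/[(1+\gamma)^2(2+\gamma)]$. This is below $\frac1{24}$ if $2-19\gamma+52\gamma^2-23\gamma^3>0$. On $[0,\frac14]$ the cubic is at least $2-19\gamma+46\gamma^2>0$, and on $[\frac14,1]$ it increases.
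\end{proof}

\begin{proof}[Proof of Theorem 2]
The common crossing energies can be taken as the crossing points of $\varphi_0$. Then $h_0$ vanishes there and $F_0=T_0g_0$.

\emph{Shape of the $P$-wave difference.} Let $H=\frac78\vartheta_1+c\,\Phi$, with $c$ fixed by $BH(\sm)=1$. Since $\frac78\cdot\frac35\cdot1.21<1$, we have $c>0$ and $H\in\mathcal K$. Write $F_1=\beta H+r$ with $r(24)=0$. Interchanging the solutions if necessary, we may assume $\beta\ge0$. By (\ref{rep}), $r$ equals $T_1(g_1-\frac78\beta)$ plus a multiple of $\Phi$. Lemma 3(d) gives
\begin{equation}
|r|\le R\equiv\tfrac1{24}\max\big|g_1-\tfrac78\beta\big| .
\label{R}
\end{equation}
With $E=1.21R$, Lemma 2 gives
\begin{equation}
\beta\ell-E\le BF_1\le\beta+E,\qquad
-\tfrac94R\le3\tilde BF_1\le\beta+\tfrac94R .
\label{BF}
\end{equation}

\emph{The S2 constraint.} Let $N$, $P$ and $Z$ be the maxima of the negative part of $g_0$, the positive part of $g_0$ and the negative part of $F_2$. By Lemma 3(a), $-N/3\le AF_0\le P/3$. Equations (\ref{g0}) and (\ref{g2}) give
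\begin{gather*}
N\le\tfrac29N+6(\beta+E)+\tfrac53Z,\\
g_2\ge3\beta(\ell-0.7)-Y,\qquad Y\equiv3E+\tfrac29N+\tfrac16Z-2.1\beta .
\end{gather*}
Integrating the bound on $g_2$ against $\nu$ and using Lemma 3(b) shows that $Y\ge0$. Now insert the same bound in (\ref{rep2}). Both $\ell$ and $(x-4)/(x+\tau)$ increase with $x$, so by Chebyshev's inequality the term with $\ell-0.7$ is nonnegative. Therefore $Z\le Y$, and
\begin{equation}
N\le\tfrac{54}7(\beta+E)+\tfrac{15}7Y .
\label{N}
\end{equation}
Substituting these two bounds in the definition of $Y$ gives
\begin{equation}
27\beta+25Y\le330E\le400R .
\label{key}
\end{equation}

\emph{Return to the $P$ wave.} Since $g_2\ge-(2.1\beta+Y)$, Lemmas 1(b) and 3(b) give $F_2\le0.84\beta+0.4Y$. Then (\ref{g0}) gives $P\le\frac29P+6E+1.4\beta+\frac23Y$, that is
\[
P\le\tfrac{54}7E+1.8\beta+\tfrac67Y .
\]
Let $U=-\frac23F_0+\frac53F_2$. Using $-\frac34N\le F_0\le\frac34P$ and (\ref{N}),
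\[
-(0.9\beta+2.1Y+4.7R)\le U\le5.3\beta+1.8Y+4.7R .
\]
The positive and negative parts of the kernel $y(2y-1)$ of $\tilde A$ have integrals $\frac5{24}$ and $\frac1{24}$. Hence (\ref{g1}) and (\ref{BF}) yield
\[
-0.41\beta-0.52Y-3.43R\le g_1\le2.15\beta+0.52Y+3.43R .
\]
With (\ref{R}) and (\ref{key}) this gives
\[
24R\le1.29\beta+0.52Y+3.43R\le\Big(\frac{1.29\cdot400}{27}+3.43\Big)R\le23R .
\]
Thus $R=0$, and then $\beta=Y=Z=N=P=0$. All three $F_I$ vanish on an interval. So do the $V_I$, which are analytic and hence zero everywhere. By (\ref{roy})--(\ref{g1}), $h_I=0$.
\end{proof}

The number of conditions in Theorem 2 is the integer part of $2\delta_0(\sm)/\pi$. This is exactly the dimension of the solution manifold found by linearization \cite{EW,W}. There is no condition at the matching point of 800 MeV used in \cite{ACGL}. There is one at the 970 MeV used in \cite{KLL}, and there are two at the $K\bar K$ threshold when the phase there lies between $180^\circ$ and $270^\circ$ \cite{Mou}.

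Both proofs use only the linear system (\ref{roy})--(\ref{g1}) and the reality of $h_Ie^{-i\varphi_I}$. They therefore apply also to the linearized equations, where $\varphi_I=2\delta_I$, and show that these have no accidental zero modes in the classes considered.

\section{Conclusions}

For a fixed input and $P$ wave, Roy's equations leave no ``up-down'' ambiguity. This was found in \cite{KLL} for one family of trial functions. Theorem 1 proves it for all phases of the rising and repulsive type, together with a stability bound. Theorem 2 replaces the infinitesimal count of solutions of the three coupled equations by a global statement. In particular, it proves within the admissible class the uniqueness assumed in the analysis at 800 MeV.

The theorems do not assert existence. They compare solutions with the same scattering lengths, inelasticities and matching phases, and which branch a given input selects remains a question for the data. We have not refitted those data, and the constant in (\ref{stab}) is not optimized for that purpose. Theorem 1 covers the whole range of validity of Roy's equations. The extension of Theorem 2 from 1 GeV to 1.15 GeV remains open.

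\end{document}
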